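\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}{Example}
\newtheorem{opb}{Open problem}

\title{\bf The admissible speeds of transition waves\\ for time heterogeneous KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speeds of the generalized transition waves of
$$\partial_tu-\Delta u=f(t,u),\quad x\in\R^N,\ t\in\R,$$
where $f$ is of KPP type and has no particular structure in $t$. We first give an explicit formula for the speed of the slowest wave, exact up to $O(\sqrt T)$ on every time interval of length $T$, and we construct a continuum of waves ending with this one. This yields the sharp existence threshold for every notion of mean speed. When $f(t,u)/u$ is nonincreasing in $u$, we then find a necessary and sufficient condition for a function to be the speed of a wave. Finally, in stationary ergodic media, we show that the expected speeds of random waves are exactly the numbers $\gamma\geq2\sqrt{\mathbb E f_u'(0,\cdot,0)}$.
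\end{abstract}

\section{Introduction}

Our subject is the set of speeds at which waves can travel in the equation
\begin{equation}\label{main}
\partial_tu-\Delta u=f(t,u),\quad x\in\R^N,\ t\in\R.
\end{equation}
The states $0$ and $1$ are equilibria, and $0<f(t,u)\leq\mu(t)u$ between them, where $\mu(t):=f_u'(t,0)$.

If $f$ does not depend on time, the speeds of planar traveling waves fill the half-line $[2\sqrt\mu,+\infty)$, see \cite{AW,KPP}. If $f$ is periodic, the same holds for pulsating waves, with $\mu$ replaced by its average \cite{N09,NRX}. For general $f$ the speed has to be a function of time. We use the following notion, due to Berestycki and Hamel \cite{BH} and to Shen \cite{S04}, in the form adopted by Nadin and Rossi \cite{NR}.

\begin{defi}
Let $e\in\mathbb S^{N-1}$ and $c\in L^\infty(\R)$. An entire solution $0\leq u\leq1$ of \eqref{main} is a \emph{generalized transition wave} with \emph{speed} $c$ and \emph{profile} $\phi$ if $u(x,t)=\phi(x\cdot e-\int_0^tc,t)$, with $\phi(-\infty,t)=1$ and $\phi(+\infty,t)=0$ uniformly in $t\in\R$.
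\end{defi}

We shall just say \emph{wave}. Since only $x\cdot e$ is involved, we take $N=1$ and $e=1$. The speed of a wave is determined up to a function with bounded primitive.

Nadin and Rossi introduced the least mean
$$\ul g:=\sup_{T>0}\,\inf_{t\in\R}\frac1T\int_t^{t+T}g=\lim_{T\to+\infty}\,\inf_{t\in\R}\frac1T\int_t^{t+T}g.$$
They proved in \cite[Theorem 2.3]{NR} that every wave satisfies $\ul c\geq2\sqrt{\ul\mu}$, and that there are waves with speeds
\begin{equation}\label{old}
c=\kappa+\mu/\kappa,\qquad0<\kappa<\sqrt{\ul\mu}.
\end{equation}
They pointed out three questions: the critical value $\ul c=2\sqrt{\ul\mu}$, the gap between existence and non-existence which appears with means other than the least one, and the description of all speeds.

The first question was answered by Shen \cite{S11} in uniquely ergodic media, and by Salako and Shen \cite{SS} for $f=\mu(t)u(1-u)$. A steepest entire solution exists in great generality, by a result of Nadin \cite{N15}, but this gives no formula for its speed. The second question was left open in \cite{SS} even for the expected speed in stationary ergodic media. On the third one, Hamel and Rossi described the admissible past and future speeds when $f$ is homogeneous \cite{HR16} or converges as $t\to\pm\infty$ \cite{HR15}. Recently Guo, Wang and Zhou \cite{GWZ} classified all entire solutions for homogeneous concave $f$, proving a conjecture of Hamel and Nadirashvili \cite{HN}. We refer to \cite{NR15} for media which are also periodic in space. We know of no description of the speeds, or even of the slowest one, for a general dependence on $t$.

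This paper has three goals.
\begin{itemize}
\item To compute the speed of the slowest wave and close the gap for every mean, under the hypotheses of \cite{NR}.
\item To characterize the functions which are speeds of waves.
\item To find the exact range of the expected speeds in random media.
\end{itemize}

\section{Statement of the results}

\subsection{Hypotheses}

Solutions are strong solutions with values in $[0,1]$. The following assumption, which is that of \cite{NR}, is in force throughout.

\begin{hyp}\label{H}
The function $f$ is bounded and measurable in $t$. Uniformly in $t$, it is Lipschitz continuous in $u\in[0,1]$ and $C^1$ near $u=0$. Moreover $f(\cdot,0)=f(\cdot,1)=0$, $\essinf_tf(t,u)>0$ for $0<u<1$, and there are $K>0$, $\alpha\in(0,1]$ such that
\begin{equation}\label{kpp}
\mu(t)u-Ku^{1+\alpha}\leq f(t,u)\leq\mu(t)u\quad\text{for a.e. }t\in\R\text{ and all }u\in[0,1].
\end{equation}
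\end{hyp}

In particular $0<\mu_0\leq\mu\leq\mu_1$ a.e., for some constants $\mu_0,\mu_1$. Where explicitly stated, we also assume that
\begin{equation}\label{mono}
u\mapsto f(t,u)/u\ \text{ is nonincreasing in }(0,1]\text{ for a.e. }t.
\end{equation}

\subsection{Existence of waves and minimal speed for general nonlinearities}

The relevant averages of $\mu$ turn out to be those over intervals \emph{ending at the present time}.

\begin{defi}
We set
$$\Lambda(t):=\Big(\inf_{s<t}\frac1{t-s}\int_s^t\mu\Big)^{1/2},\qquad
\kappa_*:=\Big(\liminf_{s\to-\infty}\frac1{|s|}\int_s^0\mu\Big)^{1/2},$$
and, for $0<\kappa\leq\kappa_*$,
$$c_\kappa(t):=\min(\kappa,\Lambda(t))+\frac{\mu(t)}{\min(\kappa,\Lambda(t))}.$$
\end{defi}

Since $\Lambda\leq\kappa_*$, we have $c_{\kappa_*}=\Lambda+\mu/\Lambda$. Our first main result is the following.

\begin{thm}\label{T1}
Assume Hypothesis \ref{H}.

1) For every $\kappa\in(0,\kappa_*]$ there is a wave whose profile satisfies $\ln\phi(z,t)\sim-\kappa z$ as $z\to+\infty$, for each $t$, and whose speed satisfies, for some $C>0$,
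$$\forall s<t,\qquad\Big|\int_s^t(c-c_\kappa)\Big|\leq C\sqrt{t-s}.$$

2) The profile of any wave is decreasing in $z$, and its speed satisfies, for some $C>0$,
$$\forall s<t,\qquad\int_s^tc\ \geq\ \int_s^t\Big(\Lambda+\frac\mu\Lambda\Big)-C\sqrt{t-s}.$$
\end{thm}

For $\kappa<\sqrt{\ul\mu}$, the function $c_\kappa$ differs from \eqref{old} by a function with bounded primitive (Lemma \ref{Lc}). The new range is $\sqrt{\ul\mu}\leq\kappa\leq\kappa_*$, and it is exactly what is needed to fill the gap. Let us call \emph{mean} any map $\mathcal M:L^\infty(\R)\to\R$ such that $\mathcal M(g_1+g_2)\geq\mathcal M(g_1)+\ul{g_2}$ for all $g_1,g_2$. Examples are the least mean, the upper mean $-\ul{(-g)}$, and the lower and upper limits of $\frac1t\int_0^tg$ as $t\to+\infty$ or as $t\to-\infty$.

\begin{cor}\label{C1}
For every mean $\mathcal M$, a wave with $\mathcal M(c)=\gamma$ exists if and only if $\gamma\geq\mathcal M(\Lambda+\mu/\Lambda)$. For the least mean this threshold equals $2\sqrt{\ul\mu}$.
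\end{cor}

\subsection{Characterization of the speeds}

By Theorem \ref{T1}, a wave $u$ takes each value $\theta\in(0,1)$ at a single point $x_u(\theta,t)$. Its \emph{position} is $X_u(t):=x_u(1/2,t)$. Thus $c\in L^\infty(\R)$ is a speed of $u$ if and only if $X_u(t)-\int_0^tc$ is bounded. We say that $v$ is \emph{steeper} than $u$ at time $t$ if $x_v(\theta,t)-x_u(\theta,t)$ is nondecreasing in $\theta$. If no time is specified, this is required for all $t$.

\begin{defi}
A \emph{step solution} is a solution starting at some time $s_0$ from a datum $\eta\one_{(-\infty,x_0]}$, with $0<\eta\leq1$. A wave is \emph{elementary} if it is a locally uniform limit of step solutions whose starting times tend to $-\infty$.
\end{defi}

The choice $\eta=1$ leads to the critical wave of \cite{N15}. The other elementary waves come from exponentially low steps. They form a totally ordered family, whose speeds are those of Theorem \ref{T1}.

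\begin{prop}\label{PE}
Every elementary wave $V$ has an \emph{exponent} $\kappa\in(0,\kappa_*]$ such that $\ln V(x,t)\sim-\kappa x$ as $x\to+\infty$, and such that, for all $x\in\R$ and $s<t$,
\begin{equation}\label{elem}
\begin{gathered}
\Big|X_V(t)-X_V(s)-\int_s^tc_\kappa\Big|\leq C\sqrt{1+t-s},\\
V(X_V(t)+x,t)\leq Ce^{-x/C}.
\end{gathered}
\end{equation}
Here $C$ depends only on $f$ and on a positive lower bound for $\kappa$. Every $\kappa\in(0,\kappa_*]$ is an exponent. Of any two elementary waves, one is steeper than the other.
\end{prop}

Our second main result says that the positions of waves are the upper envelopes of elementary positions. The only error in it is the bounded one inherent in the notion of speed.

\begin{thm}\label{T2}
Assume Hypothesis \ref{H} and \eqref{mono}. A function $c\in L^\infty(\R)$ is the speed of a wave if and only if there is a family $(V_i)_{i\in I}$ of elementary waves, with exponents bounded away from $0$, such that
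$$t\mapsto\int_0^tc-\sup_{i\in I}X_{V_i}(t)\quad\text{is bounded on }\R.$$
\end{thm}

We give two explicit forms of this criterion. We say that $g$ has \emph{zero uniform mean} if $\frac1T\int_t^{t+T}g\to0$ as $T\to+\infty$, uniformly in $t\in\R$.

\begin{cor}\label{C2}
Assume \eqref{mono}. Modulo functions with zero uniform mean, the speeds of waves are exactly the functions
$$c_{\kappa_-}\one_{(-\infty,0)}+c_{\kappa_+}\one_{(0,+\infty)},\qquad0<\kappa_+\leq\kappa_-\leq\kappa_*.$$
\end{cor}

\begin{cor}\label{C3}
Assume \eqref{mono}, and let $f$ be periodic in $t$, with $\langle\mu\rangle$ the average of $\mu$. Then $c\in L^\infty(\R)$ is the speed of a wave if and only if $c-\tilde c$ has a bounded primitive for some bounded nondecreasing function $\tilde c\geq2\sqrt{\langle\mu\rangle}$.
\end{cor}

The following finer points are not settled here, and none of our statements depends on them.

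\begin{opb}
Is an elementary wave determined, up to translation, by its exponent? Can the square root in Theorem \ref{T1} be replaced by a cube root, as the results of \cite{Ma,NRR} on finite time horizons suggest?
\end{opb}

\subsection{Application to random stationary ergodic equations}

Let $(\pi_t)_{t\in\R}$ be a measurable, measure-preserving and ergodic flow on a probability space $\Omega$. Let $f(t,\omega,u)=f(0,\pi_t\omega,u)$ be measurable and satisfy Hypothesis \ref{H} for a.e.\ $\omega$, and set $\hat\mu:=\mathbb E\mu(0,\cdot)$. Following \cite{S04,NR,SS}, a \emph{random wave} is a pair of bounded measurable functions $\tilde\phi(z,\omega)$, $\tilde c(\omega)$ such that, almost surely, $\tilde\phi(z,\pi_t\omega)$ and $\tilde c(\pi_t\omega)$ are the profile and the speed of a wave.

\begin{thm}\label{T3}
A random wave with $\mathbb E\tilde c=\gamma$ exists if and only if $\gamma\geq2\sqrt{\hat\mu}$.
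\end{thm}

The waves of \cite{NR}, obtained under an additional assumption near $u=1$, cover $\gamma>\gamma_0:=(\ul\mu+\hat\mu)/\sqrt{\ul\mu}$. For the logistic equation, Salako and Shen proved the necessity of $\gamma\geq2\sqrt{\hat\mu}$ and constructed one more wave, the critical one. In the remark following \cite[Theorem 3.2]{SS} they asked whether its average speed is $2\sqrt{\hat\mu}$, and whether the remaining values up to $\gamma_0$ are attained. For coefficients bounded above and away from $0$, our results answer both questions affirmatively.

\subsection{Examples}

\begin{ex}
\emph{Monotone growth rates.} If $\mu$ is nonincreasing, then $\Lambda^2=\mu$ a.e.\ and $c_{\kappa_*}=2\sqrt\mu$. If $\mu$ is nondecreasing, then $\Lambda\equiv\kappa_*=\sqrt{\mu(-\infty)}$ and $c_{\kappa_*}=\kappa_*+\mu/\kappa_*$.
\end{ex}

\begin{ex}
\emph{Growth rates with limits.} Assume \eqref{mono} and $\mu(\pm\infty)=\mu_\pm$. Then $\Lambda^2$ tends to $\mu_-=\kappa_*^2$ at $-\infty$ and to $\min(\mu_-,\mu_+)$ at $+\infty$. By Corollary \ref{C2}, the limits of $X_u(t)/t$ as $t\to\pm\infty$ exist for \emph{every} wave. They are the numbers $k_\pm+\mu_\pm/k_\pm$ with $0<k_-\leq\sqrt{\mu_-}$ and $0<k_+\leq\min(k_-,\sqrt{\mu_+})$. This range was found in \cite{HR15}. There the existence of the limits was proved for waves which are not critical in the past, assuming a concave limit and an integrable rate of convergence at $-\infty$, and it was conjectured for critical ones. (On the other hand, \cite{HR15} allows $f$ to vanish during a bounded time interval, which we do not.)
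\end{ex}

\begin{ex}
\emph{Independent seasons.} Let $\mu$ take the values $1$ and $9$, independently and with equal probability, on the intervals of a uniformly shifted unit grid. Then $\ul\mu=1$ and $\hat\mu=5$. The speeds \eqref{old} have expectation larger than $6$, while the true threshold is $2\sqrt5$.
\end{ex}

\section{Proof of the existence result and of the lower bound}

We compare the level sets of solutions with the value of a constrained variational problem. Such problems go back to Freidlin \cite{F} and to Evans and Souganidis \cite{ES}. Their solution by concave envelopes, and errors of order $L^{1/3}$ after a time $L$, are familiar from \cite{BK,Ma,NRR}. These errors blow up when the initial time tends to $-\infty$. The main point, Proposition \ref{key}, is an estimate on increments which does not depend on the initial time.

We write
$$M(t):=\int_0^t\mu,\qquad\HH:=\{(t,y):y\geq M(t)\},\qquad Q_t:=(t,M(t)).$$
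The constants $C$ may change from line to line.

\subsection{Properties of the functions $c_\kappa$}

We have $\Lambda^2\geq\mu_0$ everywhere and $\Lambda^2\leq\mu$ at the Lebesgue points of $\mu$. Hence $c_\kappa$ is a.e.\ nonincreasing in $\kappa$. Moreover $c_\kappa\geq\mu_0/\kappa$, and $\kappa\mapsto c_\kappa$ is continuous from $(0,\kappa_*]$ to $L^\infty(\R)$.

\begin{lem}\label{Lc}
(i) If $\kappa<\sqrt{\ul\mu}$, then $c_\kappa-\kappa-\mu/\kappa$ has a bounded primitive.

(ii) If $M(t)/t\to\hat\mu$ as $t\to\pm\infty$, then $\kappa_*=\sqrt{\hat\mu}$ and $\frac1t\int_0^tc_\kappa\to\kappa+\hat\mu/\kappa$ as $t\to\pm\infty$, for all $\kappa\in(0,\kappa_*]$.
\end{lem}

\begin{proof}
For $0<k<\kappa_*$, the function $m_k(t):=\sup_{s\leq t}\int_s^t(k^2-\mu)$ is finite, nonnegative and Lipschitz continuous. It is nondecreasing in $k$ and vanishes for $k^2\leq\mu_0$. It is positive exactly where $\Lambda(t)<k$, and there $m_k'=k^2-\mu$ a.e. On its zero set, $m_k'=0$ a.e. Therefore, for $\kappa<\kappa_*$,
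$$\frac d{dt}\int_0^\kappa\frac{m_k(t)}{k^2}\,dk=\int_{\min(\kappa,\Lambda(t))}^\kappa\Big(1-\frac{\mu(t)}{k^2}\Big)dk=\kappa+\frac{\mu(t)}\kappa-c_\kappa(t)\quad\text{a.e.}$$
In case (i), $m_\kappa$ is bounded. In case (ii), $M(t)-\kappa^2t\sim(\hat\mu-\kappa^2)t$ with $\hat\mu-\kappa^2>0$, whence $m_\kappa(t)=o(|t|)$. The value $\kappa=\kappa_*$ follows by continuity.
\end{proof}

\subsection{Some general facts on solutions}

A function \emph{displays} a finite sequence of signs, such as $(+,-,+)$, if it takes these strict signs at some increasing sequence of points. We use Sturm's principle in the following form (see \cite{An} and \cite[Section 2]{DGM}).

\medskip\noindent
\emph{Let $w$ be a bounded solution of $\partial_tw-\partial_{xx}w=q(x,t)w$ in $\R\times(s,+\infty)$, with $q\in L^\infty$ and with a piecewise continuous initial datum. Any sequence of signs displayed by $w(\cdot,t)$, $t>s$, is displayed by $w(\cdot,s)$.}

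\medskip\noindent
Jumps of the datum are handled by cutting it off near them and passing to the limit. The principle applies to the difference of two solutions of \eqref{main}. The absence of a given sequence of signs is preserved by pointwise limits.

If $u(\cdot,t)$ and $v(\cdot,t)$ decrease from $1$ to $0$, then $v(x+a,t)-u(x,t)$ has the sign of $x_v(\theta,t)-x_u(\theta,t)-a$, where $\theta=u(x,t)$. So $v$ is steeper than $u$ at time $t$ if and only if none of the functions $v(\cdot+a,t)-u(\cdot,t)$, $a\in\R$, displays $(-,+)$. It then remains steeper at later times.

We fix $f_0\in C^1([0,1])$ with $f_0(0)=f_0(1)=0$, $f_0'(0)>0$ and $0<f_0\leq f(t,\cdot)$ in $(0,1)$ for a.e.\ $t$. By \cite{AW}, every nonzero solution of $\partial_tu-\partial_{xx}u=f_0(u)$ tends to $1$ locally uniformly as $t\to+\infty$.

\begin{lem}\label{growth}
Given $\e\in(0,\mu_0)$ and $\theta\in(0,1)$, there is $C$ such that any solution with $u(\cdot,s)\geq\eta>0$ on $[x-1,x]$ satisfies
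$$\forall t\geq s+C,\qquad u(x,t)\geq\min\big(\theta,\ \eta\,e^{M(t)-M(s)-\e(t-s)-C}\big).$$
\end{lem}

\begin{proof}
Choose $\rho>0$ and $\delta\in(0,1)$ with $(\pi/2\rho)^2\leq\e/2$ and $K\delta^\alpha\leq\e/2$. Comparison with the heat equation gives $u(\cdot,s+1)\geq\eta/C_1$ on $[x-\rho,x+\rho]$. The function
$$a(t):=\min\big(\delta,\ C_1^{-1}\eta\,e^{M(t)-M(s+1)-\e(t-s-1)}\big)$$
is nondecreasing. By \eqref{kpp}, $a(t)\cos(\pi(\cdot-x)/2\rho)$ is a subsolution on $[x-\rho,x+\rho]$, so it lies below $u$ for $t\geq s+1$. Comparison with the equation for $f_0$ gives $C_2$ such that $u(x,t)\geq\theta$ if $t-C_2\geq s+1$ and $a(t-C_2)=\delta$. If instead $a(t-C_2)<\delta$, we use $u(x,t)\geq a(t-C_2)$.
\end{proof}

We will use the following consequence. Let $u$ be an entire solution, nonincreasing in $x$, and let $Y$ be a function such that, for all $x,s,t$,
\begin{equation}\label{crit}
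\begin{gathered}
|Y(t)-Y(s)|\leq C(1+|t-s|),\\
u(Y(t),t)\geq1/2,\qquad u(Y(t)+x,t)\leq Ce^{-x/C}.
\end{gathered}
\end{equation}
Then \emph{$u$ is a wave and $X_u-Y$ is bounded}. Indeed, for each $\theta<1$ the lemma provides $C_\theta$ such that $u(x,t)\geq\theta$ for $x\leq Y(t-C_\theta)$. A speed is $c(t)=Y(\lfloor t\rfloor+1)-Y(\lfloor t\rfloor)$.

\begin{lem}\label{decr}
Every wave is decreasing in $x$.
\end{lem}

\begin{proof}
By the strong maximum principle, $0<u<1$ and it suffices to show that $u$ is nonincreasing. Suppose that $u(x_1,t_0)<\theta<u(x_2,t_0)$ with $x_1<x_2$. For $L>1$, let $v$ be the solution starting at time $t_0-L$ from $\one_{[x_1-r,x_1+r]}$, with $r$ chosen so that $v(x_1,t_0)=\theta$. By Sturm's principle, $v-u$ never displays $(+,-,+)$.

The function $v(\cdot,t)$ is symmetric and has its maximum $m(t)$ at $x_1$. For $t\geq t_0-L+1$, Harnack's inequality gives $v(\cdot,t+1)\geq m(t)/C$ on $[x_1-1,x_1]$. Lemma \ref{growth}, applied with $\e=\mu_0/2$ and a level larger than $\theta$, then forces $m(t)\leq Ce^{-\mu_0(t_0-t)/2}$ for $t_0-L+1\leq t\leq t_0$. Hence $\int_{t_0-L}^{t_0}m^\alpha$ is bounded independently of $L$.

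Let $w$ solve $\partial_tw-\partial_{xx}w=\mu w$ with the same datum as $v$. By \eqref{kpp}, $\beta w\leq v\leq w$ up to time $t_0$, with $\beta>0$ independent of $L$. The heat kernel formula and the symmetry of the datum yield
$$v(x,t_0)\geq\beta e^{-(x-x_1)^2/4L}w(x_1,t_0)\geq\beta\theta e^{-(x-x_1)^2/4L}.$$
Take $x_3>x_2$ with $u(x_3,t_0)<\beta\theta$. For $L$ large, $(v-u)(\cdot,t_0)$ displays $(+,-,+)$ at $x_1,x_2,x_3$, a contradiction.
\end{proof}

\subsection{A variational problem}

Let $P=(s,y)$ and $Q=(t,z)$ belong to $\HH$, with $s<t$ and $y<z$. The \emph{string} from $P$ to $Q$ is the least concave function $\Gamma\geq M$ on $[s,t]$ with $\Gamma(s)=y$ and $\Gamma(t)=z$. We set
$$\ell:=\sqrt{\Gamma'},\qquad G(P,Q):=2\int_s^t\ell,\qquad\lambda(P,Q):=\ell(t^-).$$
The following properties are immediate from the definition. A string is affine on the intervals where $\Gamma>M$. Its restrictions are strings. Two strings issued from $P$ and defined on the same interval differ by at most the difference of their final values. If $p=\frac{z-y}{t-s}$ is the slope of the chord, then
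\begin{equation}\label{slope}
\begin{gathered}
\min(p,\mu_0)\leq\Gamma'\leq\max(p,\mu_1),\\
\lambda(P,Q)^2=\min\Big(p,\ \inf_{s<r<t}\frac{z-M(r)}{t-r}\Big).
\end{gathered}
\end{equation}

\begin{lem}\label{Lvar}
(i) Let $\tilde\Gamma\geq M$ be nondecreasing and Lipschitz continuous, with the same endpoints as $\Gamma$, and let $\tilde\ell:=(\tilde\Gamma')^{1/2}$. Then
\begin{equation}\label{excess}
2\int_s^t\tilde\ell\ \leq\ G(P,Q)-\int_s^t\frac{(\tilde\ell-\ell)^2}\ell.
\end{equation}

(ii) The function $G(P,\cdot)$ is locally Lipschitz continuous on its domain. Writing $\lambda$ for the value of $\lambda(P,\cdot)$ at the point considered, we have
\begin{equation}\label{grad}
\nabla G(P,\cdot)=\Big(\lambda,\frac1\lambda\Big)\ \text{ in the interior of }\HH,\qquad\frac d{dt}G(P,Q_t)=\lambda+\frac\mu\lambda\ \text{ a.e.}
\end{equation}
\end{lem}

\begin{proof}
(i) The measure $d(1/\ell)$ is nonnegative and carried by $\{\Gamma=M\}$. Thus
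$$\int\Big(2\tilde\ell+\frac{(\tilde\ell-\ell)^2}\ell-2\ell\Big)=\int\frac{(\tilde\Gamma-\Gamma)'}\ell=-\int(\tilde\Gamma-\Gamma)\,d(1/\ell)\leq0.$$

(ii) If $Q$ is interior, the string ends with a segment in the interior of $\HH$, whose length is bounded below locally uniformly in $Q$. Move the tip of this segment to a nearby point $Q'$. A segment with increments $(a,b)$ contributes $2\sqrt{ab}$ to the integral, so (i) gives
$$G(P,Q')\geq G(P,Q)+(\lambda,1/\lambda)\cdot(Q'-Q)-O(|Q'-Q|^2),\qquad\lambda=\lambda(P,Q).$$
By \eqref{slope}, $\lambda(P,\cdot)$ is continuous in the interior. Exchanging $Q$ and $Q'$, we obtain the first formula. As $z\downarrow M(t)$, the strings converge uniformly, hence their slopes converge a.e., and $G(P,(t,z))\to G(P,Q_t)$. This gives Lipschitz continuity up to the boundary. Also $\lambda(P,(t,z))\downarrow\lambda(P,Q_t)$ by \eqref{slope}. The second formula follows by integrating the first one along the graph of $M+\e$ and letting $\e\to0$.
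\end{proof}

To compare the values of $G(P,\cdot)$ at two points $Q,Q'\in\HH$, we integrate \eqref{grad} along the curve from $Q$ to $Q'$ on which $t$ and $y-M(t)$ vary affinely. This curve lies in $\HH$ and has length at most $C|Q-Q'|$.

\subsection{Estimates of the level sets}

For a solution $u$ which is nonincreasing in $x$ and tends to $0$ as $x\to+\infty$, we set
$$\xi_u(t,y):=\sup\big\{x:u(x,t)\geq\tfrac12e^{M(t)-y}\big\}\in[-\infty,+\infty),\qquad(t,y)\in\HH,$$
and $X_u(t):=\xi_u(Q_t)$. For waves this is the position defined above. The solution of $-\varphi''=f_0(\varphi)$, $\varphi(0)=1/2$, $\varphi'(0)=0$ reaches $0$ at two points $\pm\rho_0$. Using it as a stationary subsolution, we get
\begin{equation}\label{back}
X_u(t)\geq X_u(s)-\rho_0\quad\text{for }t\geq s.
\end{equation}
In the next two lemmas, $u$ is such a solution on the time interval $[s,t]$.

\begin{lem}\label{low}
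For $b>0$ there is $C$, depending only on $b$ and $f$, with the following property. If $P=(s,y)$, $Q=(t,z)\in\HH$ satisfy $t-s\geq C$ and $b^2\leq\frac{z-y}{t-s}\leq b^{-2}$, then
$$\xi_u(Q)\geq\xi_u(P)+G(P,Q)-C(t-s)^{1/3}.$$
\end{lem}

\begin{proof}
We may assume that $b^2\leq\mu_0\leq\mu_1\leq b^{-2}$, so that $b\leq\ell\leq1/b$ on the string from $P$ to $Q$. We replace $\ell$ by a smooth nonincreasing function with the same bounds, so close to it in $L^1$ that $\Gamma(\tau)=y+\int_s^\tau\ell^2$ and $2\int_s^\tau\ell$ change by at most $1$. Let $\rho:=(t-s)^{1/3}$, take $x_0<\xi_u(P)$, and put
$$\zeta(\tau):=x_0-\rho+2\int_s^\tau\ell,\qquad J(\tau):=\frac{2\rho}b+\rho\big(\ell(s)-\ell(\tau)\big)+\frac{4(\tau-s)}{\rho^2}.$$
Note that $J\leq C_1\rho$, with $C_1=4+3/b$. For $|x-\zeta(\tau)|\leq\rho$, define
$$\ul u(x,\tau):=e^{M(\tau)-\Gamma(\tau)-\ell(\tau)(x-\zeta(\tau))-J(\tau)}\cos\frac{\pi(x-\zeta(\tau))}{2\rho}.$$
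Then $\ul u\leq e^{M-\Gamma-\rho}\leq e^{1-\rho}$, and
$$\partial_\tau\ul u-\partial_{xx}\ul u=\Big(\mu-\ell'(x-\zeta)-J'+\frac{\pi^2}{4\rho^2}\Big)\ul u\leq(\mu-\rho^{-2})\,\ul u.$$
For $\rho$ large, $\ul u$ is therefore a subsolution by \eqref{kpp}, and it lies below $u$ at time $s$. Hence
$$u(\zeta(\tau),\tau)\geq e^{M(\tau)-\Gamma(\tau)-C_1\rho}\quad\text{for }s\leq\tau\leq t.$$
To recover the factor $e^{-C_1\rho}$, take $\tau=t-C_2\rho$ with $C_2=2(C_1+1)/b^2$. Then $\Gamma(\tau)\leq z+1-b^2C_2\rho$. For $\rho$ large, Lemma \ref{growth} with $\e=b^2/2$ and $\theta=1/2$ gives
$$u(\zeta(\tau),t)\geq\min\big(\tfrac12,\ e^{M(t)-z+\rho-C}\big)\geq\tfrac12e^{M(t)-z}.$$
Since $\zeta(\tau)\geq x_0+G(P,Q)-C\rho$, the lemma follows.
\end{proof}

The \emph{source} of the step solution with datum $\eta\one_{(-\infty,x_0]}$ at time $s_0$ is the point $P_0=(s_0,y_0)\in\HH$ defined by $\frac12e^{M(s_0)-y_0}=\min(\eta,\frac12)$. For this solution, $\xi(P_0)=x_0$.

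\begin{lem}\label{up}
Let $Q=(t,z)\in\HH$.

(i) If $h\geq\ln(8(z-M(s)+3))$, there is $R=(s,y)$ with $M(s)\leq y\leq z+2$ such that
$$\xi_u(Q)\leq\xi_u(R)+G(R,(t,z+h)).$$

(ii) If $v$ is the step solution above, $t>s_0$ and $z\geq y_0$, then
$$\xi_v(Q)\leq x_0+G(P_0,(t,z+1)).$$
\end{lem}

\begin{proof}
Let $\ell>0$ be smooth and nonincreasing, let $Y'=\ell+\mu/\ell$, and set $\psi(x,\tau):=e^{-\ell(\tau)(x-Y(\tau))}$. Then
$$\partial_\tau\psi-\partial_{xx}\psi-\mu\psi=-\ell'(x-Y)\psi\geq0\quad\text{wherever }\psi\leq1.$$
Let $\Psi$ be a finite sum of such functions and of a nonnegative multiple of $e^{M(\tau)}$. It is a supersolution of \eqref{main} wherever $\Psi<1$. So $u\leq\Psi$ at time $s$ implies $u\leq\Psi$ at time $t$. By approximation with fixed end values, this remains true when the functions $\ell$ come from strings.

For the string from $(s,y)$ to $(t,z')$, with value $G$, an integration by parts gives
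$$\int_s^t\Big(\ell+\frac\mu\ell\Big)=G-\int_s^t\frac{(\Gamma-M)'}\ell=G-\Big[\frac{\Gamma-M}\ell\Big]_s^t.$$
Consequently, if $\psi$ is normalized by $\psi(x_0,s)=e^{M(s)-y}$, then $\psi(x_0+G,t)=e^{M(t)-z'}$. Statement (ii) follows, since $\eta\leq e^{M(s_0)-y_0}$ and $e^{-1}<1/2$.

For (i), let $n:=\lceil z-M(s)\rceil+1$, and set $R_j:=(s,M(s)+j)$ and $x_j:=\xi_u(R_j)$ for $0\leq j\leq n$. Let $\psi_j$ be associated with the string from $R_j$ to $(t,z+h)$, with $\psi_j(x_j,s)=e^{-j}$. We take $\psi_j=0$ if $x_j=-\infty$. Then
$$u(\cdot,s)\leq\tfrac12e^{-n}+2\sum_je^{-j}\one_{(-\infty,x_j]}\leq\tfrac12e^{-n}+2\sum_j\psi_j(\cdot,s).$$
Hence, for $x\geq\max_j\big(x_j+G(R_j,(t,z+h))\big)$,
$$u(x,t)\leq\Big(\frac1{2e}+2(n+1)e^{-h}\Big)e^{M(t)-z}<\tfrac12e^{M(t)-z}.$$
This proves (i).
\end{proof}

We now remove the dependence on the initial time. The mechanism is that, by \eqref{excess}, a deviation $d$ from the string over a time $L$ costs $d^2/L$. Curvature is used in a similar way in Newman's estimates on geodesics in first-passage percolation \cite{Ne}.

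\begin{prop}\label{key}
For $b>0$ there are $C,\e>0$, depending only on $b$ and $f$, such that the following holds. Let $v$ be a step solution with source $P_0=(s_0,y_0)$, and let $t_0$ satisfy
$$L_0:=t_0-s_0\geq C,\qquad M(t_0)-y_0\geq b^2L_0.$$
Then, on $\mathcal K:=\{Q\in\HH:|Q-Q_{t_0}|\leq\e L_0\}$, the function $E:=\xi_v-G(P_0,\cdot)$ satisfies
$$|E(Q)-E(Q_{t_0})|\leq C\big(1+|Q-Q_{t_0}|^{1/2}\big).$$
\end{prop}

\begin{proof}
We take $x_0=0$ and write $\xi=\xi_v$, $S=G(P_0,\cdot)$. We fix $\e<1/2$ so small that the chords from $P_0$ to the points of $\HH$ within distance $2\e L_0$ of $Q_{t_0}$ have slopes in $[b^2/2,2\mu_1]$. By \eqref{slope}, the corresponding strings have slopes in $[1/C,C]$. Lemmas \ref{low} and \ref{up}(ii), together with \eqref{grad}, give
\begin{equation}\label{apriori}
|E|\leq CL_0^{1/3}\quad\text{on }\mathcal K.
\end{equation}
Define
$$\sigma(Q,Q'):=1+|Q-Q'|^{1/2}+|Q-Q_{t_0}|^{1/3}+|Q'-Q_{t_0}|^{1/3},$$
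$$A:=\sup_{Q,Q'\in\mathcal K}\frac{E(Q)-E(Q')}{\sigma(Q,Q')}<+\infty.$$
It is enough to bound $A$. So we may assume that $A$ exceeds a large constant depending only on $b$ and $f$. Fix $Q=(t,z)$ and $Q'$ in $\mathcal K$, and set $\sigma:=\sigma(Q,Q')$ and $L:=A^{5/2}\sigma^3$. We claim that
\begin{equation}\label{claim}
E(Q)-E(Q')\leq CL^{1/3}=CA^{5/6}\sigma.
\end{equation}
This yields $A\leq CA^{5/6}$, and thus the proposition.

By \eqref{apriori}, we need only prove \eqref{claim} when $L\leq\e_1L_0$, for a fixed small $\e_1$. Set
$$s:=t_0-L,\qquad\hat Q:=(t,z+L^{1/3}).$$
The points $Q,Q'$ are within distance $\sigma^3=A^{-5/2}L$ of $Q_{t_0}$. All the points introduced below are within distance $CL$ of $Q_{t_0}$, hence in $\mathcal K$ if $\e_1$ is small. Let $\mathcal N$ be the union of the two curves joining $\hat Q$ to $Q$ and to $Q'$. Their lengths are at most $r:=C(\sigma^2+L^{1/3})$, and
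\begin{equation}\label{r}
r/L\leq CA^{-1/6}/\sigma.
\end{equation}

\emph{Step 1: locating the point at time $s$ which controls $\xi(Q)$.} Since $L$ is large and $z-M(s)\leq CL$, Lemma \ref{up}(i) applies with $h=L^{1/3}$. It provides a point $R$ at time $s$ such that
\begin{equation}\label{R}
\xi(Q)\leq\xi(R)+G(R,\hat Q).
\end{equation}
Let $\Gamma$ be the string from $P_0$ to $\hat Q$, and set $R^*:=(s,\Gamma(s))$ and $d:=|R-R^*|$. By \eqref{r}, the chords from $R^*$ to $\mathcal N$ have slopes in $[1/C,C]$. Lemma \ref{low} and \eqref{grad} then give
\begin{equation}\label{Rstar}
\xi(Q)\geq\xi(R^*)+G(R^*,\hat Q)-CL^{1/3}=E(R^*)+S(\hat Q)-CL^{1/3}.
\end{equation}
Let $\tilde\Gamma$ be the string from $P_0$ to $R$, followed by the string from $R$ to $\hat Q$. On $[s,t]$ we have $\ell,\tilde\ell\leq C$, whence
$$d^2=\Big(\int_s^t(\tilde\ell^2-\ell^2)\Big)^2\leq CL\int_s^t\frac{(\tilde\ell-\ell)^2}\ell.$$
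By \eqref{excess}, $S(R)+G(R,\hat Q)\leq S(\hat Q)-d^2/(CL)$. Combining this with \eqref{R}, \eqref{Rstar} and the definition of $A$, we find
$$\frac{d^2}{CL}\leq E(R)-E(R^*)+CL^{1/3}\leq CA\big(d^{1/2}+L^{1/3}\big).$$
It follows that $d\leq C(AL)^{2/3}$, that is,
\begin{equation}\label{d}
d/L\leq CA^{-1/6}/\sigma.
\end{equation}
In particular, the chords from $R$ to $\mathcal N$ also have slopes in $[1/C,C]$.

\emph{Step 2: comparing $G(R,\cdot)$ with $S$.} For $Z\in\mathcal N$, let $R_Z$ be the point at time $s$ on the string from $P_0$ to $Z$. Comparing this string with $\Gamma$ on their common interval, we get $|R_Z-R^*|\leq Cr$. Moreover $\lambda(P_0,Z)=\lambda(R_Z,Z)$. Hence \eqref{slope}, \eqref{r} and \eqref{d} imply
$$|\lambda(R,Z)^2-\lambda(P_0,Z)^2|\leq C(d+r)/L\leq C/\sigma.$$
Both slopes lie in $[1/C,C]$. By \eqref{grad}, the oscillation of $G(R,\cdot)-S$ on $\mathcal N$ is thus at most $Cr/\sigma\leq CL^{1/3}$.

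Finally, Lemma \ref{low} gives $\xi(Q')\geq\xi(R)+G(R,Q')-CL^{1/3}$. We subtract this from \eqref{R} and use $S(\hat Q)-S(Q)\leq CL^{1/3}$ to obtain
$$E(Q)-E(Q')\leq\big[G(R,\hat Q)-S(\hat Q)\big]-\big[G(R,Q')-S(Q')\big]+CL^{1/3}\leq CL^{1/3}.$$
This is \eqref{claim}.
\end{proof}

\subsection{Construction of the waves}

\begin{prop}\label{limit}
Let $v_n$ be step solutions with sources $P_n=(s_n,y_n)$, where $s_n\to-\infty$ and $y_n/s_n\to k^2$ with $k>0$. Assume that $X_{v_n}(t_0)$ is bounded for some $t_0$, and set $\kappa:=\min(k,\kappa_*)$.

(i) A subsequence of $(v_n)$ converges to a wave $V$ which satisfies \eqref{elem} and $\ln V(x,t)\sim-\kappa x$ as $x\to+\infty$.

(ii) If $V$ is steeper than a wave $u$, then
$$\forall s<t,\qquad X_u(t)-X_u(s)\geq\int_s^tc_\kappa-C\sqrt{1+t-s}.$$
The constants depend only on $f$ and on a positive lower bound for $\kappa$.
\end{prop}

\begin{proof}
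(i) By \eqref{slope}, for every $(t,z)\in\HH$,
$$\lambda(P_n,(t,z))^2\to\min\Big(k^2,\ \inf_{r<t}\frac{z-M(r)}{t-r}\Big).$$
The infimum equals $\Lambda(t)^2$ when $z=M(t)$, and it never exceeds $\kappa_*^2$. It tends to $\kappa_*^2$ as $z\to+\infty$, because $\sup_{r<t}(M(r)+a(t-r))<+\infty$ for $a<\kappa_*^2$. By \eqref{grad}, the functions $S_n:=G(P_n,\cdot)-G(P_n,Q_{t_0})$ converge locally uniformly on $\HH$ to a $C$-Lipschitz function $S$ such that
$$S(Q_t)-S(Q_s)=\int_s^tc_\kappa,\qquad\lim_{z\to+\infty}\frac{S(t,z)}z=\frac1\kappa.$$
Given $t\in\R$ and $Q\in\HH$, Proposition \ref{key} yields, for $n$ large,
$$|\xi_{v_n}(Q)-X_{v_n}(t)-S_n(Q)+S_n(Q_t)|\leq C\big(1+|Q-Q_t|^{1/2}\big).$$
In particular, $\xi_{v_n}(Q)$ is bounded for each $Q$. By parabolic estimates, a subsequence of $(v_n)$ converges locally uniformly to an entire solution $V$, nonincreasing in $x$. At each time, $V$ takes every value in $(0,1/2]$. It is thus decreasing in $x$, by the strong maximum principle, and $\xi_{v_n}\to\xi_V$ pointwise. We obtain
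\begin{equation}\label{V}
|\xi_V(Q)-X_V(t)-S(Q)+S(Q_t)|\leq C\big(1+|Q-Q_t|^{1/2}\big)
\end{equation}
for all $t\in\R$ and $Q\in\HH$. The choice $Q=Q_s$ gives the first estimate in \eqref{elem}. The choice $Q=(t,z)$ gives the second one, as well as the decay rate. By \eqref{crit}, $V$ is a wave.

(ii) In view of \eqref{back}, we may assume that $t-s$ is large. Let $R_n$ be the point at time $s$ on the string from $P_n$ to $Q_t$. For $n$ large, the chord from $R_n$ to $Q_t$ has slope in $[1/C,C]$, and $|R_n-Q_s|\leq C(t-s)$. By Lemma \ref{low},
$$X_u(t)\geq\xi_u(R_n)+S_n(Q_t)-S_n(R_n)-C(t-s)^{1/3}.$$
By steepness and \eqref{V},
$$\xi_u(R_n)-X_u(s)\geq\xi_V(R_n)-X_V(s)\geq S(R_n)-S(Q_s)-C\sqrt{t-s}.$$
We add these inequalities and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} part 1)]
If $\kappa<\kappa_*$, the points $(-n,-\kappa^2n)$ lie in the interior of $\HH$ for $n$ large. We apply Proposition \ref{limit} to the step solutions with these sources, translated so that $X_{v_n}(0)=0$. This normalization is possible by Lemma \ref{low}.

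If $\kappa=\kappa_*$, we use steps of height $1$ at the times $-n$. Then $y_n=M(-n)$, and $y_n/s_n$ has a limit $k^2\geq\kappa_*^2$ along a subsequence. We call $V_*$ the resulting wave.

In both cases the estimate on the speed follows from \eqref{elem} when $t-s\geq1$, and from the boundedness of $c-c_\kappa$ otherwise.
\end{proof}

\subsection{The lower bound on the speeds}

\begin{proof}[Proof of Theorem \ref{T1} part 2)]
Monotonicity is Lemma \ref{decr}. If $u$ is a wave, $\one_{(-\infty,x_0]}-u(\cdot,s)$ never displays $(-,+)$. By Sturm's principle, \emph{$V_*$ is steeper than every wave}. Proposition \ref{limit}(ii) gives the estimate for $t-s\geq1$, and it is trivial for $t-s<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
A mean is $1$-Lipschitz on $L^\infty(\R)$, and it is not affected by adding a function with zero uniform mean. By part 2) of Theorem \ref{T1}, every speed satisfies $\ul{c-c_{\kappa_*}}\geq0$, whence $\mathcal M(c)\geq\mathcal M(c_{\kappa_*})$. By part 1), all the values $\mathcal M(c_\kappa)$ are attained. They depend continuously on $\kappa$ and tend to $+\infty$ as $\kappa\to0$. This proves the first statement.

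For $\kappa<\sqrt{\ul\mu}$, Lemma \ref{Lc} gives $\ul{c_{\kappa_*}}\leq\ul{c_\kappa}=\kappa+\ul\mu/\kappa$. Hence $\ul{c_{\kappa_*}}\leq2\sqrt{\ul\mu}$. The reverse inequality is the bound $\ul c\geq2\sqrt{\ul\mu}$ of \cite[Theorem 2.3]{NR}, applied to $V_*$.
\end{proof}

\section{Proof of the characterization of the speeds}

\subsection{Properties of the elementary waves}

If $u$ is a wave and $v$ is a step solution, the set where $v>u$ at the starting time is an interval, by Lemma \ref{decr}. Therefore
\begin{equation}\label{three}
(v-u)(\cdot,t)\ \text{ never displays }(+,-,+).
\end{equation}
The same is true when $v$ is an elementary wave.

\begin{proof}[Proof of Proposition \ref{PE}]
Let the wave $V$ be the limit of step solutions $v_n$ with sources $(s_n,y_n)$. Then $X_{v_n}(0)\to X_V(0)$ and $y_n/s_n\leq\mu_1$. To apply Proposition \ref{limit}(i), we have to show that $\liminf y_n/s_n>0$.

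Suppose that $y_n/s_n\leq k^2$ along a subsequence, with $0<k<\sqrt{\mu_0}$. Let $v_n'$ be a step solution with source $(s_n,k^2s_n)$. Its step is at least as high as that of $v_n$, so $v_n'-v_n$ never displays $(-,+)$, wherever the steps are located. In the limit, Proposition \ref{limit}(i) gives a wave of exponent $k$ which is steeper than $V$. By Proposition \ref{limit}(ii), the speed $c$ of $V$ satisfies $\ul c\geq\mu_0/k$. So $k$ cannot be arbitrarily small, as required.

All exponents were obtained in the proof of Theorem \ref{T1}. Lastly, let $V,V'$ be elementary. We apply \eqref{three} to their translates, in both orders. It shows that the value of $x_V(\cdot,t)-x_{V'}(\cdot,t)$ at an intermediate level always lies between its values at the two outer levels. This function is therefore monotone, for each $t$. One of the two waves is then the steeper one along a sequence of times tending to $-\infty$, hence at all times.
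\end{proof}

A steeper wave decays at least as fast. So, of two elementary waves with distinct exponents, the one with the larger exponent is the steeper.

\emph{In the rest of this section we assume \eqref{mono}.} Then half a solution is a subsolution, and the minimum of $1$ and a sum of solutions is a supersolution. Given a wave $u$, we fix $h$ such that
\begin{equation}\label{h}
u(X_u(t)+h,t)<1/4\quad\text{for all }t.
\end{equation}
By \eqref{elem}, one $h$ serves for all the elementary waves whose exponents exceed a given positive number. If $v$ is steeper than $u$ at time $s$, then
\begin{equation}\label{slower}
X_v(t)-X_v(s)\leq X_u(t)-X_u(s)+h\quad\text{for }t\geq s.
\end{equation}
Indeed, translate $v$ so that $X_v(s)=X_u(s)$. At time $s$ we have $v\leq u$ to the right of this point and $v\leq1\leq2u$ to its left. So $v\leq2u$ at time $t$, whence $u(X_v(t),t)\geq1/4$.

\subsection{The necessary condition}

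\begin{lem}\label{quasi}
For every wave $u$ there is $C_0$ with the following property. If $v$ is a step solution starting at time $s_0$ and $D:=X_v-X_u$, then
$$D(t_2)\geq\min(D(t_1),D(t_3))-C_0\quad\text{whenever }s_0<t_1<t_2<t_3.$$
\end{lem}

\begin{proof}
We may assume that the minimum is finite and, translating $v$, that it is $0$. Let $w:=u(\cdot+h,\cdot)$. By \eqref{h}, $v>2w$ at the points $(X_v(t_i),t_i)$, $i=1,3$. The inequality $v\leq2w$ on the whole line propagates forward in time. Hence, at each time $t\in[t_1,t_3]$, there is a point where $v>2w$. Such a point lies to the right of $X_w(t)$.

Let $\mathcal O$ be the set of $(x,t)\in\R\times[t_1,t_3]$ where $w>2v$. Let $\mathcal O_+$ (resp.\ $\mathcal O_-$) consist of those points of $\mathcal O$ for which $v(x',t)>w(x',t)$ for some $x'>x$ (resp.\ $x'<x$). These two sets are open in the strip and cover $\mathcal O$. They are disjoint by \eqref{three}. So $w/2=v$ on the boundary of $\mathcal O_+$ relative to the strip. A point of $\mathcal O$ at time $t_1$ has $v<1/2$, so it lies to the right of $X_v(t_1)$ and belongs to $\mathcal O_-$. The comparison principle in $\mathcal O_+$, between the subsolution $w/2$ and $v$, now shows that $\mathcal O_+$ is empty. In particular,
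$$v(X_w(t),t)\geq1/4\quad\text{for }t_1\leq t\leq t_3.$$
By Lemma \ref{growth}, there is $C_1$ such that $X_v(t_2)\geq X_w(t_2-C_1)$ if $t_2\geq t_1+C_1$. If $t_2<t_1+C_1$, then \eqref{back} gives $X_v(t_2)\geq X_u(t_1)-\rho_0$. In both cases we conclude because $u$ has a bounded speed.
\end{proof}

The next statement is the analogue of the existence of supporting lines for a convex function. It implies the necessity in Theorem \ref{T2}, with the family $(V^{t_0})_{t_0\in\R}$.

\begin{prop}\label{support}
For every wave $u$ there are $b,C_0>0$ such that, for each $t_0\in\R$, some elementary wave $V^{t_0}$ with exponent at least $b$ satisfies
$$X_{V^{t_0}}(t_0)=X_u(t_0),\qquad X_{V^{t_0}}\leq X_u+C_0\ \text{ on }\R.$$
\end{prop}

\begin{proof}
Take $C_0\geq h$ as in Lemma \ref{quasi}, and let $s_0=t_0-L$ with $L>0$. Let $v_\eta$ start from $\eta\one_{(-\infty,0]}$ at time $s_0$. For $t>s_0$ it is decreasing in $x$, so
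$$D_\eta(t):=X_{v_\eta}(t)-X_u(t)\in[-\infty,+\infty)$$
is continuous and nondecreasing in $\eta$. The limit $v_\eta(-\infty,t)$ solves $\theta'=f(t,\theta)$. Define $\eta_*\in(0,1)$ by $v_{\eta_*}(-\infty,t_0)=1/2$. Then $D_\eta(t_0)$ is finite exactly when $\eta>\eta_*$. Consider the sets
\begin{align*}
I_-&:=\{\eta\in(\eta_*,1]:D_\eta\leq D_\eta(t_0)+C_0\text{ on }(s_0,t_0)\},\\
I_+&:=\{\eta\in(\eta_*,1]:D_\eta\leq D_\eta(t_0)+C_0\text{ on }(t_0,+\infty)\}.
\end{align*}
They are closed in $(\eta_*,1]$, and they cover it by Lemma \ref{quasi}. Since $v_1$ is steeper than $u$, \eqref{slower} gives $1\in I_+$. As $\eta\downarrow\eta_*$ we have $D_\eta(t_0)\to-\infty$, while $D_\eta(t_0+1)\geq D_{\eta_*}(t_0+1)>-\infty$. Such values of $\eta$ are not in $I_+$, so $I_-\neq\emptyset$. By connectedness, $I_-\cap I_+\neq\emptyset$. After a translation, we have found a step solution $v$ with
$$X_v(t_0)=X_u(t_0),\qquad X_v\leq X_u+C_0\ \text{ on }(s_0,+\infty).$$

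Let $(s_0,y_0)$ be its source and $x_0$ the location of its step. Since $1/2<\eta e^{M(t_0)-M(s_0)}$, we can write $M(t_0)-y_0=k^2L$ with $k>0$. It remains to bound $k$ from below. By Lemma \ref{up}(ii) and the Cauchy--Schwarz inequality,
$$X_u(t_0)\leq x_0+2\sqrt{L(k^2L+1)}.$$
For $\e\in(0,1)$, the string from the source to $Q_{t_0+\e L}$ has slopes at least $\e\mu_0/2$. If $c$ is a speed of $u$, Lemma \ref{low} gives, for $L$ large,
$$x_0+L\sqrt{2\e\mu_0}-C_\e L^{1/3}\leq X_v(t_0+\e L)\leq X_u(t_0)+\e L\|c\|_\infty+C.$$
Hence $2\liminf_{L\to\infty}k\geq\sqrt{2\e\mu_0}-\e\|c\|_\infty$. For $\e$ small this is a positive number independent of $t_0$. We conclude by letting $L\to+\infty$ and applying Proposition \ref{limit}.
\end{proof}

\subsection{The sufficient condition}

As in \cite{HN}, we look for a solution between the maximum and the sum of a family of waves. For these two to be comparable, the family has to be sparse. Its selection is reminiscent of the choice of tangent lines in \cite{AD}, and its two passes of the construction of semi-kernels in graphs \cite{CL}.

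\begin{proof}[Proof of the sufficiency in Theorem \ref{T2}]
Let $Y:=\sup_iX_{V_i}$. Take $h$ valid for all the $V_i$, and set $H:=h+3$. For each integer $r$, choose a member of the family whose position $X^r$ satisfies $X^r(r)\geq Y(r)-1$. Fix $n\in\mathbb N$.

\emph{Forward selection.} Set $t_1:=-n$. Let $t_{j+1}$ be the first integer in $(t_j,n]$ at which $Y-X^{t_j}\geq H$, as long as there is one. This gives times $t_1<\dots<t_p$. Call $W_j$ the corresponding waves and $X_j:=X^{t_j}$ their positions.

The difference $X_{j+1}-X_j$ is at most $1$ at $t_j$ and at least $h+2$ at $t_{j+1}$. By \eqref{slower}, $W_{j+1}$ is not steeper than $W_j$, so $W_j$ is steeper than $W_{j+1}$. Thus, for $i<j$, the function $X_j-X_i$ never decreases by more than $h$. In particular $X_{j+1}-X_j\geq1$ on $[t_{j+1},+\infty)$, and so
\begin{equation}\label{fw}
X_j-X_i\geq1\ \text{ on }[t_j,+\infty)\quad\text{for }i<j.
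\end{equation}

\emph{Backward selection.} We keep the index $p$. Once $j$ has been kept, we keep the largest $i<j$ with $(Y-X_j)(t_i)\geq H$, if there is one. Let $\mathcal J$ be the set of kept indices. If $i<j$ are consecutive in $\mathcal J$, then $(X_i-X_j)(t_i)\geq h+2$, whence
\begin{equation}\label{bw}
X_i-X_j\geq1\ \text{ on }(-\infty,t_i].
\end{equation}

Let $t\in[-n,n]$ be an integer, and let $i$ be the last index with $t_i\leq t$. Then $X_i(t)>Y(t)-H$. Let $j$ be the first element of $\mathcal J$ with $j\geq i$. By construction $(X_j-X_i)(t_i)>-H$, so $X_j(t)>Y(t)-2H-h$. Since all the positions have uniformly bounded increments on unit intervals, we get
$$\max_{j\in\mathcal J}X_j\geq Y-C\quad\text{on }[-n,n].$$
On the other hand, fix $t\in\R$ and split $\mathcal J$ according to whether $t_j\leq t$ or $t_j>t$. In each part, the numbers $X_j(t)$ are at most $Y(t)$ and at mutual distance at least $1$, by \eqref{fw} and \eqref{bw}. Summing two geometric series, we deduce from \eqref{elem} that
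$$\sum_{j\in\mathcal J}W_j(Y(t)+x,t)\leq Ce^{-x/C}.$$
The constants do not depend on $n$.

Let $u_n$ be the solution starting from $\max_{\mathcal J}W_j$ at time $-n$. It is nonincreasing in $x$, and $\max_{\mathcal J}W_j\leq u_n\leq\sum_{\mathcal J}W_j$. A subsequence converges to an entire solution $u$ which satisfies \eqref{crit}, with $Y-C$ in place of $Y$. So $u$ is a wave and $X_u-Y$ is bounded. Hence $c$ is a speed of $u$.
\end{proof}

\subsection{The explicit criteria}

\begin{proof}[Proof of Corollary \ref{C2}]
Given $\kappa_+\leq\kappa_-$, take elementary waves $V_\pm$ with these exponents and with $X_{V_\pm}(0)=0$. We take the same wave if the exponents coincide. By \eqref{slower}, $\max(X_{V_-},X_{V_+})$ is within $h$ of $X_{V_-}$ for $t\leq0$, and within $h$ of $X_{V_+}$ for $t\geq0$. Theorem \ref{T2} and \eqref{elem} provide the required wave.

Conversely, let $u$ be a wave. Let $X^r$ and $\kappa(r)\geq b$ be the position and the exponent of the wave $V^r$ of Proposition \ref{support}. For $r\leq s<t$, we claim that
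$$X^r(t)-X^r(s)-2C_0-h\leq X_u(t)-X_u(s)\leq X^t(t)-X^t(s)+C_0.$$
The second inequality is immediate. If $V^r$ is steeper than $V^s$, the first one follows from \eqref{slower} and $X^s(t)-X^s(s)\leq X_u(t)-X_u(s)+C_0$. Otherwise $V^s$ is steeper than $V^r$, and \eqref{slower} on $[r,s]$ gives $X^r(s)\geq X_u(s)-C_0-h$. Together with $X^r(t)\leq X_u(t)+C_0$, this proves the claim.

Set $k(t):=\inf_{r\leq t}\kappa(r)$. Using \eqref{elem} and the monotonicity and continuity of $\kappa\mapsto c_\kappa$, we obtain
$$\int_s^tc_{k(s)}(\tau)\,d\tau-C\sqrt{1+t-s}\leq X_u(t)-X_u(s)\leq\int_s^tc_{k(t)}(\tau)\,d\tau+C\sqrt{1+t-s}.$$
The function $k$ is nonincreasing, with values in $[b,\kappa_*]$. Let $\kappa_\pm:=k(\pm\infty)$. Given $\e>0$, choose $T$ such that $\|c_{k(t)}-c_{\kappa_\pm}\|_\infty\leq\e$ for $\pm t\geq T$. Cutting $[s,t]$ at $\pm T$, we find
$$\Big|X_u(t)-X_u(s)-\int_s^t\big(c_{\kappa_-}\one_{(-\infty,0)}+c_{\kappa_+}\one_{(0,+\infty)}\big)\Big|\leq\e(t-s)+C_\e\sqrt{1+t-s}.$$
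Since $\e$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Set $\gamma_\kappa:=\kappa+\langle\mu\rangle/\kappa$. By Lemma \ref{Lc}, $\kappa_*=\sqrt{\langle\mu\rangle}$, and an elementary wave $V$ of exponent $\kappa$ satisfies $X_V(t)/t\to\gamma_\kappa$. Let $T>0$ be any multiple of the period. Time shifts by $T$ preserve elementary waves and their exponents.

Let $V'$ be elementary with exponent $\kappa'\in(\kappa/2,\kappa)$. Then $V$ is steeper than $V'(\cdot,\cdot+jT)$ for all $j\in\mathbb N$, so by \eqref{slower}
$$X_V(t+T)-X_V(t)\leq X_{V'}(t+(j+1)T)-X_{V'}(t+jT)+h.$$
Averaging over $j$ and then letting $\kappa'\uparrow\kappa$, we get $X_V(t+T)-X_V(t)\leq\gamma_\kappa T+h$. The lower bound $\gamma_\kappa T-h$ is obtained in the same way. If $\kappa<\kappa_*$, we let $\kappa'\downarrow\kappa$. If $\kappa=\kappa_*$, we take $V'=V_*$, whose shifts are steeper than every wave.

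Hence $|X_V(t)-X_V(0)-\gamma_\kappa t|\leq C$ on $\R$, uniformly for $\kappa$ bounded away from $0$. Up to bounded errors, the envelopes in Theorem \ref{T2} are then the finite-valued suprema of affine functions with slopes in a bounded subset of $[2\sqrt{\langle\mu\rangle},+\infty)$. These are exactly the convex functions whose derivative is bounded and at least $2\sqrt{\langle\mu\rangle}$.
\end{proof}

\section{The random stationary ergodic case}

Here \eqref{mono} is not assumed. Stationarity will follow from the ordering of the elementary waves, which allows a canonical choice for each exponent.

\begin{proof}[Proof of Theorem \ref{T3}]
The invariant function $\|\mu(\cdot,\omega)\|_\infty$ is a.s.\ constant. By Birkhoff's theorem, we can work on an invariant set of full measure on which Hypothesis \ref{H} holds and $M(t)/t\to\hat\mu$ as $t\to\pm\infty$. There $\kappa_*=\sqrt{\hat\mu}$. For a random wave, Theorem \ref{T1} part 2) and Lemma \ref{Lc} give
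$$\mathbb E\tilde c=\lim_{t\to+\infty}\frac1t\int_0^t\tilde c(\pi_s\omega)\,ds\geq2\sqrt{\hat\mu}.$$
Likewise, by \eqref{elem}, the critical wave satisfies $X_{V_*}(t)/t\to2\sqrt{\hat\mu}$.

Now let $\gamma=\kappa+\hat\mu/\kappa$ with $0<\kappa\leq\kappa_*$, and fix a positive increasing sequence $\kappa_j\to\kappa$. Given $\omega$, choose elementary waves $V_j$ with exponents $\kappa_j$ and $X_{V_j}(0)=0$. They become steeper as $j$ increases. Hence the limit
$$\Phi(z,t,\omega):=\lim_{j\to\infty}V_j(X_{V_j}(t)+z,t)$$
exists by monotonicity. It does not depend on the choice of the $V_j$, because two choices can be interlaced. The estimates \eqref{elem} hold uniformly in $j$. As in Proposition \ref{limit}, a subsequence of $(V_j)$ therefore converges to a wave $V$ which satisfies \eqref{elem} with this $\kappa$, and
$$V(X_V(t)+z,t)=\Phi(z,t,\omega),\qquad X_V(0)=0.$$
The time shift by $t$ maps the elementary waves for $\omega$ onto those for $\pi_t\omega$, and preserves exponents. Since $\Phi$ does not depend on any choice, $\Phi(z,t,\omega)=\Phi(z,0,\pi_t\omega)$.

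To check measurability, let $v_{j,n}$ be the step solution with source $(-n,-\kappa_j^2n)$ and position $0$ at time $0$. It is defined for $n$ large and is measurable in $\omega$. For fixed $z$, $\limsup_nv_{j,n}(z,0)$ is the value at $(z,0)$ of an admissible choice of $V_j$. So $\Phi(z,0,\omega)=\lim_j\limsup_nv_{j,n}(z,0)$ is measurable in $\omega$. It is also continuous in $z$.

For $\tau\geq0$, let $Y(\tau,\omega)$ be the position at time $\tau$ of the solution with datum $\Phi(\cdot,0,\omega)$ at time $0$. This function is measurable. By uniqueness for the Cauchy problem, $X_V(t+\tau)-X_V(t)=Y(\tau,\pi_t\omega)$. Define
$$\tilde c(\omega):=Y(1,\omega),\qquad m(\omega):=\int_0^1Y(\tau,\omega)\,d\tau,\qquad\tilde\phi(z,\omega):=\Phi(z+m(\omega),0,\omega).$$
The function $\sup_t|\tilde c(\pi_t\omega)|$ is finite and invariant, hence a.s.\ constant. So $\tilde c$ is bounded, after modification on an invariant null set. Moreover,
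$$\int_0^t\tilde c(\pi_s\omega)\,ds=\int_t^{t+1}X_V-\int_0^1X_V=X_V(t)+m(\pi_t\omega)-m(\omega),$$
where $m(\pi_t\omega)$ is bounded in $t$. It follows that
$$\tilde\phi\Big(x-\int_0^t\tilde c(\pi_s\omega)\,ds,\ \pi_t\omega\Big)=V(x+m(\omega),t),$$
and that $(\tilde\phi,\tilde c)$ is a random wave. Finally, Birkhoff's theorem, \eqref{elem} and Lemma \ref{Lc} give $\mathbb E\tilde c=\lim_{t\to+\infty}X_V(t)/t=\gamma$.
\end{proof}

\end{document}
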